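\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ham}{\mathcal H}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Liou}{\mathcal L}
\newcommand{\Vt}{\mathcal V}
\newcommand{\Gq}{\mathcal G}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\LRT}{\mathrm{LRT}}
\newcommand{\half}{\tfrac12}
\newcommand{\R}{\mathbb R}
\begin{document}

\title{Linear Response and Line Shape for a Stadium with Moving Hard Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the high energy limit of the energy distribution of a quantum
particle in a stadium whose hard walls move slowly during a fixed time
interval. For every initial eigenstate we prove that the spreading is given
by the linear response formula, uniformly in the ratio of the driving
amplitude $A$ to the de Broglie wavelength $2\pi/k$. Thus the
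non-perturbative failure of linear response, which occurs in random matrix
models, has no leading order counterpart in the stadium. We also derive the
whole line shape, in the perturbative regime, the semiclassical regime and
the crossover between them. For equidistributed states and a short pulse it
reduces to the spectrum of a single collision. For a long area preserving
pulse of duration $T$ it becomes a compound Poisson law, which crosses over
to a Gaussian at $(kA)^2T\log T\sim1$.
\end{abstract}

\maketitle

\section{Introduction}

Take a quantum particle in a chaotic box, prepared in an eigenstate with
wavenumber $k$. Move the walls through a distance $A$ at speed $V$, and then
bring them back. Afterwards the particle has a distribution of energies. When
$A$ is much smaller than the wavelength one calculates this distribution by
perturbation theory. When $A$ is much larger one expects classical mechanics
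to apply. In between, each collision with the displaced wall shifts the phase
by an amount of order one, and neither method is justified.

Cohen and Wisniacki \cite{CW} explored this problem numerically, using a
linearized and band limited version of the stadium Hamiltonian. They
identified the adiabatic, perturbative, non-perturbative and sudden regimes
predicted in \cite{frc,rsp}. Outside the adiabatic regime their variance
agreed with linear response theory (LRT). They left two problems open. The
first is to find the distribution in the non-perturbative regime. The second
is to decide whether LRT can fail there for a system that has a classical
limit, as it does for random matrices \cite{rsp}.

Cohen and Kottos \cite{CK} argued that LRT is reliable in the perturbative
regime and again deep in the non-perturbative regime. Their numerics favored
its validity in between, but their theory could not exclude a deviation.
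Further numerical and heuristic studies are \cite{HCGK,ER}. The distribution
itself has been studied under the name of quantum work \cite{JQR}. The closest
result is due to Garc\'ia-Mata, Roncaglia and Wisniacki \cite{GRW}. From the
dephasing representation \cite{Van} and an additional ansatz they obtained a
formula for its characteristic function, which they tested in a stadium with
fixed walls. Rigorous results are available for the propagation of
semiclassical measures in static convex billiards \cite{GL}, and for the
existence of the dynamics in moving domains \cite{DJ}. We know of no proof of
either LRT or a line shape formula across the non-perturbative crossover of a
chaotic billiard.

Here we solve both problems for the stadium, at leading order, for driving
times that are fixed in ballistic units. We use the true Dirichlet
Hamiltonian, with no linearization, no truncation and no average over initial
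states. LRT holds for {\em every} high eigenstate, under a slowness condition
that does not involve $\hbar$. The line shape is given by the moving wall
version of the formula of \cite{GRW}, which we prove to be asymptotically
exact.

\section{Outline}

{\bf Sections~\ref{s:model}} and {\bf \ref{s:cl}} describe the model and its
classical mechanics. {\bf Section~\ref{s:dist}} defines the energy
distribution and states the two main theorems. {\bf Section~\ref{s:strat}}
reduces them to two lemmas. The variance is then treated in
{\bf Section~\ref{s:lrt}}, the line shape in {\bf Section~\ref{s:shape}}, and
short and long pulses in {\bf Section~\ref{s:reg}}. The scope of the results
is discussed in {\bf Section~\ref{s:disc}}. The remaining proofs are in the
Appendices.

\section{The model}\label{s:model}

The stadium $\Omega$ consists of the points $q$ at distance less than $1$ from
the segment $[-\ell/2,\ell/2]\times\{0\}$, where $\ell>0$. Its outward normal
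is $\nu$. We choose units in which the mass and the initial speed of the
particle are $1$. The initial energy is then $\half$, and $\hbar=1/k$. With
$p=-i\hbar\nabla$, the Hamiltonian is $\Ham=p^2/2$ on the domain
$\Dom=H^2(\Omega)\cap H^1_0(\Omega)$.

The deformed box is $\Omega_x=\Phi_x(\Omega)$, where $\Phi_x$ is any smooth
family of diffeomorphisms with $\Phi_0=\mathrm{id}$. We put
\[
X=\partial_x\Phi_x|_{x=0},\qquad D=X\cdot\nu .
\]
For example, let $\vartheta$ be smooth and odd, with $\vartheta=1$ on
$[\ell/2,\infty)$. The maps $\Phi_x(q)=R(x)(q_1+b(x)\vartheta(q_1),q_2)$ send
stadia to stadia. Choosing $R$ and $b$ so that the straight edge has length
$\ell+2x$ and the area is constant gives the deformation of \cite{CW}, with
$D=-2/(\pi+\ell)$ on the straight edges. The quarter stadium is its odd-odd
symmetry sector.

A {\em protocol} is a continuous, piecewise $C^2$ function $x(s)$ on $[0,T]$
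with $x(0)=0$. We set $\dot x=0$ outside this interval and measure the wall
speed by
\[
\Vt=\int|d\dot x| ,
\]
jumps included. Thus $|\dot x|\le\Vt$ and $|x|\le T\Vt$. A triangular pulse
has $T=2A/V$ and $\Vt=4V$. We do not require $x(T)=0$, so any intermediate
time is covered by stopping the walls at that time. For a fixed shape of the
driving we write $x=Af$.

\section{The classical picture}\label{s:cl}

The energy shell is $\overline\Omega\times S^1$, with points $(q,\xi)$. Let
$\Gamma$ be the subset where $q\in\partial\Omega$ and $\xi\cdot\nu\ne0$. The
phase space $M$ is obtained by identifying each point of $\Gamma$ with its
specular reflection. The flow $\varphi_s$ on $M$ is the usual billiard flow,
completed by the two orbits that glide along the wall at unit speed.

This flow is defined for all times. If collision times accumulated, the
collision points would converge and the chords would shrink. Short chords are
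almost tangent, so the particle would eventually advance monotonically along
the wall. All late collisions would then lie on one straight edge or on one
arc. The first case is impossible, and on an arc successive chords are equal.
Each orbit meets $\Gamma$ at countably many times, so an invariant probability
measure gives no weight to $\Gamma$.

To first order in $A$ the energy gain of an orbit is $AG$, where
\begin{equation}\label{G}
G=\int \dot f(s)\,X(q(s))\cdot d\xi(s)=\sum_j\kappa_j\dot f(t_j),
\qquad \kappa=-2D\cos\theta .
\end{equation}
Here $t_j$ are the collision times and $\theta$ is the angle of incidence. The
integral also makes sense for gliding orbits. Define
$W_\cl=X\cdot\xi$ and $K'_\cl=-\xi\cdot\nabla_qW_\cl$. Along an orbit
$X\cdot d\xi=K'_\cl\,ds+dW_\cl$, and integration by parts gives
\begin{equation}\label{Gbulk}
G=\int K'_\cl\circ\varphi_s\;\dot f\,ds-\int W_\cl\circ\varphi_s\;d\dot f ,
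\end{equation}
almost everywhere for any invariant measure. In particular $G$ is bounded.
Identities of this virial type were used in \cite{BCH} for special
deformations.

\section{The evolving energy distribution}\label{s:dist}

Let $\psi_n$ be an orthonormal eigenbasis of $\Ham$, and start in $\psi_m$.
Let $P_T(n|m)$ be the probability of finding the particle at time $T$ in level
$n$ of $\Omega_{x(T)}$. The corresponding energy change is
$w=E_n(x(T))-E_m(0)$. We denote its mean by $\langle w\rangle$ and its
standard deviation by $\delta E$. The LRT formula of \cite{CW}, written with
the exact bandprofile of the state $m$, is
\begin{equation}\label{LRT}
\delta E_\LRT^2=\sum_{n\ne m}|F_{nm}|^2
\Big|\int_0^T\dot x(s)e^{i\omega_{nm}s}ds\Big|^2,\qquad
F_{nm}=-\frac{\hbar^2}{2}\oint D\,\partial_\nu\bar\psi_n\,\partial_\nu\psi_m ,
\end{equation}
where $\hbar\omega_{nm}=E_n(0)-E_m(0)$.

\begin{theorem}\label{T1}
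Fix the stadium, the deformation and $T$. For every $\epsilon>0$ there are
$k_0$ and $\Vt_0>0$ such that, for every eigenstate with $k\ge k_0$ and every
protocol with $\Vt\le\Vt_0$,
\[
|\langle w\rangle-x(T)F_{mm}|\le\epsilon\Vt,\qquad
|\delta E-\delta E_\LRT|\le\epsilon\Vt .
\]
\end{theorem}

The threshold $\Vt_0$ is independent of $k$. Hence $kA$ may be small, of order
one, or arbitrarily large.

The line shape depends on where the initial state lives in phase space. We
extend wavefunctions by zero outside $\Omega$, and write $\Op$ for the standard
semiclassical quantization. A bounded sequence $v$, with $\hbar\to0$, has the
{\em semiclassical measure} $\mu$ if
$\langle v,\Op(a)v\rangle\to\int a\,d\mu$ for all $a\in C_c^\infty(\R^4)$.
Some subsequence always has one \cite{Zw}. For eigenstates, $\mu$ is an
invariant probability measure on $M$. Along a subsequence of density one it is
the Liouville measure \cite{GL,ZZ}, but for almost every $\ell$ other limits
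occur too \cite{Has}.

\begin{theorem}\label{T2}
Fix $f$ and let $x=Af$. Take any sequence of eigenstates with $k\to\infty$ and
semiclassical measure $\mu$. Let $A\to0$ with $kA\to\alpha\in[0,\infty]$. Then
$\delta E^2/A^2\to\mathrm{Var}_\mu G$. If $\alpha<\infty$, then $w/\hbar$
converges in distribution, and
\begin{equation}\label{chi}
\langle e^{i\tau w/\hbar}\rangle\ \longrightarrow\ \chi(\tau)=
\int_M\exp\Big(i\alpha\int_0^\tau G\circ\varphi_s\,ds\Big)\,d\mu .
\end{equation}
If $\alpha=\infty$, then $w/A$ converges in distribution to the law of $G$
under $\mu$.
\end{theorem}

Eq.~(\ref{chi}) has the form of an Anderson--Kubo line shape \cite{AK}, in
which the classical work is the fluctuating frequency. For the Liouville
measure $\mathrm{Var}_\mu G>0$ unless $D$ or $f$ vanishes identically
(Appendix~\ref{a:reg}). Therefore $\delta E/\delta E_\LRT\to1$ for
equidistributed states, whatever the value of $\alpha$.

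\section{Two step strategy}\label{s:strat}

We do not expand the propagator, because its expansion parameter is $kA$.
Instead we take two steps:
\begin{itemize}
\item[(I)] Express the energy change through observables in the bulk of the box.
\item[(II)] Show that in the Heisenberg picture these observables act as
classical functions, independently of $kA$.
\end{itemize}

The unitary map $\psi\mapsto|\det D\Phi_x|^{1/2}\psi\circ\Phi_x$ carries
$L^2(\Omega_x)$ to $L^2(\Omega)$. It turns the Hamiltonian of $\Omega_x$ into
an operator $K_x$, and the Schr\"odinger equation into \cite{DJ}
\begin{equation}\label{Sch}
i\hbar\dot u=(K_x-\dot xW_x)u .
\end{equation}
These operators are written out in Appendix~\ref{a:id}. The principal symbols
of $K'=\partial_xK_x|_{x=0}$ and $W=W_0$ are $K'_\cl$ and $W_\cl$. Let $U(s)$
be the propagator of (\ref{Sch}), and let $U_0(s)=e^{-is\Ham/\hbar}$. In
analogy with (\ref{Gbulk}) define
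\begin{equation}\label{Gq}
\Gq[U]=\int U(s)^{-1}K'U(s)\,\dot x\,ds-\int U(s)^{-1}WU(s)\,d\dot x .
\end{equation}
Step (I) is the following lemma, in which $\|v\|_*=\|\Ham v\|+\|v\|$.

\begin{lemma}\label{L1}
There is $C$, depending only on $\Omega$, $\Phi$ and $T$, such that for
$\hbar\le1$, $\Vt\le1/C$, $0\le s\le T$ and $v\in\Dom$,
\begin{align}
\big\|\big(U(T)^{-1}K_{x(T)}U(T)-\Ham-\Gq[U]\big)v\big\|&\le C\Vt^2\|v\|_* ,
\label{L1a}\\
\|(\Ham-\half)U(s)v\|&\le\|(\Ham-\half)v\|+C\Vt\|v\|_* ,\label{L1b}\\
\langle\psi_n,\Gq[U_0]\psi_m\rangle&=F_{nm}\int\dot x\,e^{i\omega_{nm}s}ds .
\label{L1c}
\end{align}
\end{lemma}

For step (II), fix a reference sequence $\psi$ with measure $\mu$. For a
sequence $g$ and a function $b\in L^2(\mu)$ we write $g\simeq b$ if
\begin{equation}\label{simeq}
\|g\|\to\|b\|_{L^2(\mu)}\quad\text{and}\quad
\langle\Op(a)\psi,g\rangle\to\int\bar a\,b\,d\mu
\quad\text{for all }a\in C_c^\infty .
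\end{equation}
Equivalently, $\|g-\Op(a)\psi\|\to\|b-a\|_{L^2(\mu)}$ for all such $a$. By
approximating $b$ with $a$ one sees that $\simeq$ respects linear combinations,
inner products and approximation in norm, and that $g$ has the measure
$|b|^2\mu$. By dominated convergence it also respects integrals of bounded
families against a finite measure. We call $v\in\Dom$ a {\em shell sequence} if
it is bounded in $L^2$ and $\|(\Ham-\half)v\|\to0$.

\begin{lemma}\label{L2}
Let the reference sequence consist of normalized eigenstates,
$\Ham\psi=\half\psi$. Then $\mu$ is an invariant probability measure on $M$,
$\psi\simeq1$, and the following hold.

(a) For every $b\in L^2(\mu)$ there is a shell sequence $v\simeq b$.

(b) If $v\simeq b$ is a shell sequence, $\Vt\to0$ and $s_\hbar\to s$ in
$[0,T]$, then for $B=K'$ or $B=W$
\[
U(s_\hbar)^{-1}BU(s_\hbar)v\simeq(B_\cl\circ\varphi_s)\,b .
\]

(c) For the same $v$ and any $s\ge0$, we have
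$e^{-is(\Ham-1/2)/\hbar}v\simeq b\circ\varphi_{-s}$.
\end{lemma}

Lemma~\ref{L1} is proved in Appendix~\ref{a:id}, and Lemma~\ref{L2} in
Appendices~\ref{a:shell}--\ref{a:heis}. In Lemma~\ref{L2} the perturbation may
be much larger than $\hbar$. Moreover $\mu$ may charge the gliding orbits, or
orbits that hit the four points where the curvature jumps.

\section{Analysis: Comparison with LRT}\label{s:lrt}

We prove Theorem~\ref{T1}. Put $y=U(T)^{-1}(K_{x(T)}-\half)U(T)\psi_m$. The
component of $y$ along $\psi_m$ is $\langle w\rangle$, and the norm of its
orthogonal part is $\delta E$. By (\ref{L1c}), the same two quantities for the
vector $\Gq[U_0]\psi_m$ are $x(T)F_{mm}$ and $\delta E_\LRT$. So it is enough
to show that
\begin{equation}\label{vec}
\|y-\Gq[U_0]\psi_m\|=o(\Vt)
\end{equation}
along any sequence of eigenstates and protocols with $\hbar\to0$ and
$\Vt\to0$. By passing to subsequences we may assume that the eigenstates have a
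measure $\mu$.

Let $B$ be $K'$ or $W$. Whenever $s_\hbar\to s$, Lemma~\ref{L2}(b) assigns the
same function $B_\cl\circ\varphi_s$ to the driven and to the undriven
evolution. Since $[0,T]$ is compact,
\[
\sup_{0\le s\le T}\big\|U(s)^{-1}BU(s)\psi_m-U_0(s)^{-1}BU_0(s)\psi_m\big\|\to0 .
\]
The two measures in (\ref{Gq}) have total variation at most $T\Vt$ and $\Vt$.
Hence $\|(\Gq[U]-\Gq[U_0])\psi_m\|=o(\Vt)$. Together with (\ref{L1a}) this
gives (\ref{vec}).\hfill$\square$

\section{Analysis of the line shape}\label{s:shape}

We prove Theorem~\ref{T2}. By (\ref{Gbulk}), (\ref{L1a}) and
Lemma~\ref{L2}(b), every shell sequence $v\simeq b$ satisfies
\begin{equation}\label{mult}
A^{-1}\big(U(T)^{-1}K_{x(T)}U(T)-\Ham\big)v\simeq Gb .
\end{equation}
The choice $v=\psi_m$ gives $\langle w\rangle/A\to\int G\,d\mu$ and
$\langle w^2\rangle/A^2\to\int G^2d\mu$. This proves the statement on the
variance.

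Let $\Liou$ be the self-adjoint Liouville operator on $L^2(\mu)$, defined by
$e^{is\Liou}b=b\circ\varphi_s$. Put $L_\hbar=(\Ham-\half)/\hbar$ and fix $z$
with $\mathrm{Im}\,z>0$. Given $c$ in the domain of $\Liou$, choose a shell
sequence $v\simeq(\Liou-z)c$ and set
\[
c_\hbar=(L_\hbar-z)^{-1}v=i\int_0^\infty e^{izs}e^{-isL_\hbar}v\,ds .
\]
Lemma~\ref{L2}(c) gives $c_\hbar\simeq c$. Hence
$L_\hbar c_\hbar=v+zc_\hbar\simeq\Liou c$, and $c_\hbar$ is a shell sequence.

The law of $w/(\hbar+A)$ is the spectral measure, in the state $\psi_m$, of the
first of the two self-adjoint operators
\[
Q_\hbar=\frac{U(T)^{-1}K_{x(T)}U(T)-\half}{\hbar+A},\qquad
Q=\beta\Liou+(1-\beta)G,\qquad\beta=\frac1{1+\alpha}.
\]
By (\ref{mult}) we have $(Q_\hbar-z)c_\hbar\simeq(Q-z)c$. The domain of $\Liou$
is a core for $Q$, also when $\beta=0$, because $G$ is bounded. Thus for any
$\delta>0$ we can choose $c$ with $\|(Q-z)c-1\|<\delta$. Then both
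\[
\limsup\|(Q_\hbar-z)^{-1}\psi_m-c_\hbar\|\qquad\text{and}\qquad
\|(Q-z)^{-1}1-c\|
\]
are at most $\delta/\mathrm{Im}\,z$. It follows that
$\langle\psi_m,(Q_\hbar-z)^{-1}\psi_m\rangle\to\langle1,(Q-z)^{-1}1\rangle$.
Convergence of these Stieltjes transforms implies weak convergence of the
spectral measures.

For $\alpha=\infty$ we have $Q=G$, as claimed. For finite $\alpha$ the limit law
of $w/\hbar$ is the spectral measure of $\Liou+\alpha G$ in the state $1$. The
group generated by this operator is
\[
e^{i\tau(\Liou+\alpha G)}b=
\exp\Big(i\alpha\int_0^\tau G\circ\varphi_s\,ds\Big)\;b\circ\varphi_\tau ,
\]
which gives (\ref{chi}).\hfill$\square$

This representation explains the balance between core and tails that was
observed in \cite{CW}. The spectral measure of $\Liou+\alpha G$ depends
nonlinearly on $\alpha$. But $\Liou1=0$, so its second moment is exactly
$\alpha^2\int G^2d\mu$.

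\section{Analysis of the $V$ regimes}\label{s:reg}

Now let $\mu$ be the Liouville measure. Consider a cycle $f(s)=f_1(s/T)$, where
$f_1$ vanishes outside $(0,1)$. Let $I(s)$ be the step function that vanishes at
$s=0$ and jumps by $\kappa_j$ at $t_j$. Then (\ref{chi}) reads
\begin{equation}\label{chi2}
\chi(\tau)=\int_M\exp\Big(i\alpha\int[f(s)-f(s-\tau)]\,dI(s)\Big)d\mu .
\end{equation}
The phase $\alpha\kappa$ per collision is familiar from static deformations
\cite{GWRJ}. We write $\tilde g(\omega)=\int g(s)e^{-i\omega s}ds$. The mean
free time is $\bar\tau=\pi|\Omega|/|\partial\Omega|$, and
$\langle\cdot\rangle_c$ is the average over one collision, uniform along the
wall and with weight $\cos\theta$.

\begin{theorem}\label{T3}
(a) Let $g_\kappa(s)=e^{i\alpha\kappa f_1(s)}-1$. As $T\to0$ at fixed $u$,
uniformly in $\alpha$,
\begin{equation}\label{short}
\chi(Tu)=1+\frac{T}{\bar\tau}\int\frac{d\omega}{2\pi}\,
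\big\langle|\tilde g_\kappa(\omega)|^2\big\rangle_c\,(e^{i\omega u}-1)+o(T).
\end{equation}

(b) Suppose that $\oint D=0$ and that the mean $\bar D$ of $D$ over the straight
edges is not zero. Put
\begin{equation}\label{lambda}
\sigma^2=\frac{4+3\log3}{4-3\log3}\;\frac{2\ell^2\bar D^2}{\pi|\Omega|},\qquad
\lambda_T=\sigma^2\alpha^2T\log T ,
\end{equation}
where $\alpha$ may depend on $T$, and let $T\to\infty$. If
$\lambda_T\to\lambda<\infty$, then
\begin{equation}\label{long}
\chi(Tu)\to\exp\Big(\lambda\int\frac{d\omega}{2\pi}\,
|\tilde f_1(\omega)|^2(\cos\omega u-1)\Big).
\end{equation}
If $\lambda_T\to\infty$, then
$\chi(Tu/\sqrt{\lambda_T})\to\exp(-\half u^2\int\dot f_1^2)$.
\end{theorem}

The proof is in Appendix~\ref{a:reg}. These limits are taken after the limit of
Theorem~\ref{T2}, so the wall is always slow compared with the particle.

For a {\em short pulse}, Eq.~(\ref{short}) describes a narrow core and a tail at
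energies $w=\hbar\omega/T$. For the triangular pulse the weight of this tail is
\[
\frac{2T}{\bar\tau}\Big\langle1-\frac{\sin\alpha\kappa}{\alpha\kappa}\Big\rangle_c .
\]
It is quadratic in $\alpha$ only when $\alpha\ll1$, and it saturates at large
$\alpha$. In the band limited model of \cite{CW}, first order perturbation theory
is restored at the end of a sudden pulse. For hard walls this does not happen
once $kA$ is of order one. Related single collision effects in one dimension were
analyzed in \cite{wld}.

For a {\em long pulse}, Eq.~(\ref{long}) says that the particle exchanges a
Poisson number of quanta $\hbar\omega/T$, drawn from the power spectrum of the
pulse. For the triangular pulse their mean number is $\lambda/3$, and the core
has weight $e^{-\lambda/3}$. Small $\lambda$ gives a core with a first order
tail. Large $\lambda$ gives a Gaussian of variance $\sigma^2V^2T\log T$. The
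crossover is therefore located at
\[
\sigma^2(kA)^2\,\frac{2A}{V}\,\log\frac{2A}{V}\sim1 .
\]
The logarithm is the known classical effect of the bouncing ball orbits
\cite{BG}. The deformation of \cite{CW} has $\bar D\ne0$, so it is subject to
this effect. Part (b) concerns distributions. We do not assert that their second
moments converge as $T\to\infty$.

\section{Discussion and Conclusions}\label{s:disc}

The {\bf first conclusion} is that the non-perturbative regime of the stadium
shows up in the line shape but not, at leading order, in the variance. This holds
state by state, including states that do not equidistribute.

The {\bf second conclusion} is that the line shape is determined by orbits of the
{\em static} billiard and by the single parameter $kA$. The separate
approximations that were needed for the non-adiabatic regimes are replaced by
Eq.~(\ref{chi}). Chaos is not used in Theorems~\ref{T1} and~\ref{T2}. It enters
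when $\mu$ is identified and when the pulse is made long.

The proofs use compactness and give no rate of convergence. They leave room for
corrections to LRT that vanish in the limit. Since $T$ is fixed before
$k\to\infty$, they do not cover driving on the scale of the Heisenberg time,
which includes the adiabatic regime. They concern the hard wall Hamiltonian
rather than the truncated matrix simulated in \cite{CW}.

\appendix

\section{The energy identity and the LRT formula}\label{a:id}

We prove Lemma~\ref{L1}. The change of variables gives
\[
K_x=\half\,p\cdot(D\Phi_x^{\mathsf T}D\Phi_x)^{-1}p+\hbar^2c_x,\qquad
W_x=\half(X_x\cdot p+p\cdot X_x),
\]
where $X_x=(D\Phi_x)^{-1}\partial_x\Phi_x$, and $c_x(q)$ is smooth with $c_0=0$.
On a convex domain the Dirichlet Laplacian has domain $\Dom$, and \cite{Gr}
\begin{equation}\label{convex}
\sum_{j,l}\|p_jp_lv\|^2\le\|p^2v\|^2,\qquad v\in\Dom .
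\end{equation}
Hence $K_x$, $W_x$ and their $x$ derivatives are bounded from $\|\cdot\|_*$ to
$L^2$, uniformly in $\hbar$. For small $\Vt$ the operator
$\tilde K(s)=K_x-\dot xW_x$ is self-adjoint on $\Dom$, by the Kato--Rellich
theorem. On each smooth piece of the protocol $\tilde K(s)v$ is $C^1$ in $s$.
Kato's theorem \cite{RS} then gives a unitary propagator that preserves $\Dom$,
with $U(s)v$ continuous in $\Dom$ and piecewise $C^1$ in $L^2$.

Let a superscript $H$ denote conjugation by $U(s)$, and let a prime denote
$\partial_x$. Differentiating the matrix elements of $\tilde K^H$ between vectors
of $\Dom$ gives, on each piece,
\[
\frac{d}{ds}\tilde K^H=(\dot xK'_x-\ddot xW_x-\dot x^2W'_x)^H .
\]
Integrate, substitute $K_x=\tilde K+\dot xW_x$ at the ends of each piece, and add
the pieces. The end terms supply the atoms of $d\dot x$, and we obtain on $\Dom$
the exact identity
\begin{equation}\label{exact}
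U(T)^{-1}K_{x(T)}U(T)-\Ham=\int(\dot xK'_x-\dot x^2W'_x)^Hds-\int W_x^H\,d\dot x .
\end{equation}

Stopping the walls at time $s$ does not increase $\Vt$. Thus (\ref{exact}) and
$\|(K_x-\Ham)u\|\le C|x|\|u\|_*$ give
\[
\|\Ham U(s)v-U(s)\Ham v\|\le C\Vt\sup_{s'}\|U(s')v\|_* .
\]
For small $\Vt$ this implies that the supremum is at most $2\|v\|_*$, and
(\ref{L1b}) follows. Dropping $\dot x^2W_x'$ in (\ref{exact}), and replacing
$K'_x,W_x$ by $K',W$, costs $O(\Vt^2)\|v\|_*$. This is (\ref{L1a}).

Finally, as differential expressions, $K'=(i/\hbar)[W,p^2/2]$. The function
$\phi=(i/\hbar)W\psi_m$ belongs to $H^1$, has boundary value
$D\,\partial_\nu\psi_m$, and satisfies $K'\psi_m=(E_m-p^2/2)\phi$. Green's formula
gives $K'_{nm}=-i\omega_{nm}W_{nm}+F_{nm}$. Since
$-\int e^{i\omega s}d\dot x=i\omega\int\dot xe^{i\omega s}ds$, this proves
(\ref{L1c}).\hfill$\square$

\section{States on the energy shell}\label{a:shell}

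We need test operators that preserve the Dirichlet condition. As in the calculus
of Melrose \cite{Mel}, we build them from vector fields tangent to the wall. Let
$r(q)$ be the vector to $q$ from the nearest point of the central segment. Put
$r^\perp=(-r_2,r_1)$ and $\rho=(1-|r|^2)/2$. Then $\nabla\rho=-r$ and
$\nabla\cdot r^\perp=0$, and on the wall $r=\nu$ and $\rho=0$. Consider the fields
\[
Z=\eta_0r^\perp+\rho\,\eta,\qquad\eta_0\in\R,\ \eta\in\R^2,
\]
smoothly cut off outside a neighborhood of $\overline\Omega$. Both $Z$ and
$\nabla\cdot Z$ are Lipschitz. The derivative $\partial_2Z$ is continuous, and
$\partial_1Z$ jumps only across the lines $\Sigma=\{|q_1|=\ell/2\}$.

Let $\Psi$ be the flow of $Z$ for time $\hbar$. It is bi-Lipschitz and preserves
$\Omega$. Its Jacobian satisfies $J=1+O(\hbar)$ and $\nabla J=O(\hbar)$. Therefore
$S_Zg=J^{1/2}g\circ\Psi$ is unitary and preserves $H^1_0(\Omega)$. For smooth
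$\gamma(q)$ we define the {\em test operator} and {\em test function}
\begin{equation}\label{test}
\hat a=\gamma S_Z,\qquad a(q,\xi)=\gamma(q)e^{iZ(q)\cdot\xi}.
\end{equation}
Test functions are continuous on $M$, separate its points, and are closed under
products and conjugation. So their span is dense in $C(M)$.

\begin{lemma}\label{L3}
Let the reference sequence be a shell sequence $v$ with measure $\mu_v$. Then
$\mu_v$ is carried by $\overline\Omega\times S^1$, and
\[
v\simeq1,\qquad p_jv\simeq\xi_j,\qquad p_jp_lv\simeq\xi_j\xi_l ,
\]
where derivatives are taken inside $\Omega$ and extended by zero. If $g\simeq b$,
then $\gamma S_Zg\simeq\gamma e^{iZ\cdot\xi}b$ for every bounded continuous
$\gamma$.
\end{lemma}

{\em Proof.} Rellich's identity in two dimensions is
\[
\oint(q\cdot\nu)|\hbar\partial_\nu v|^2
=2\|v\|^2-2\,\mathrm{Re}\,\langle(p^2-1)v,q\cdot\nabla v\rangle .
\]
Since $q\cdot\nu\ge1$ and $\|pv\|$ is bounded, we get
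$\hbar\oint|\hbar\partial_\nu v|^2\to0$. Let $H^s_\hbar$ be the Sobolev space on
$\R^2$ with norm $\|(1+p^2)^{s/2}\cdot\|$. Applying $p_jp_l$ to the zero extension
of $v$ adds the boundary distribution
$\hbar^2\nu_j\nu_l\,\partial_\nu v\,\delta_{\partial\Omega}$. By the trace
inequality $\oint|\phi|^2\le C\hbar^{-1}\|\phi\|^2_{H^1_\hbar}$, this distribution
tends to zero in $H^{-1}_\hbar$.

Thus $(p^2-1)v\to0$ in $H^{-1}_\hbar$. Taking Fourier transforms gives
$(1-\zeta(p))v\to0$ in $H^1_\hbar$ for every $\zeta\in C_c^\infty$ that equals $1$
near the unit circle. This proves the claims on the support, on $v$ and on $p_jv$.

The second condition in (\ref{simeq}) also follows for $p_jp_lv$, since $\Op(a)v$
is bounded in $H^1_\hbar$. It implies
$\liminf\|p_jp_lv\|^2\ge\int\xi_j^2\xi_l^2d\mu_v$. By (\ref{convex}),
\[
\limsup\sum_{j,l}\|p_jp_lv\|^2\le\lim\|p^2v\|^2=\sum_{j,l}\int\xi_j^2\xi_l^2\,d\mu_v .
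\]
So each of these norms converges to the required value.

For the last claim we may replace $g$ by $g'=\zeta(p)g$, which is bounded in
$H^1_\hbar$. Choose a smooth field $Z'$ with $|Z-Z'|\le\delta$. Then
\[
g'(q+\hbar Z'(q))=\Op(e^{iZ'\cdot\xi}\zeta)g\simeq e^{iZ'\cdot\xi}b .
\]
The maps that interpolate linearly between $\Psi$ and $q+\hbar Z'$ are
bi-Lipschitz, with Jacobians tending to $1$. The mean value theorem therefore gives
$\|S_Zg'-g'(q+\hbar Z')\|\le C\delta+o(1)$. Let $\delta\to0$. The factor $\gamma$
is handled by smooth approximation.\hfill$\square$

\section{Classical transport under the driven evolution}\label{a:tr}

\begin{lemma}\label{L4}
Let $v$ be a shell sequence whose measure projects to $\bar\mu_0$ on $M$. Let
$\Vt\to0$ and $s_\hbar\to s$ in $[0,T]$. Then $U(s_\hbar)v$ is a shell sequence,
and each of its semiclassical measures projects to $(\varphi_s)_*\bar\mu_0$.
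\end{lemma}

For static billiards, results of this type go back to \cite{GL}. Stability under
small changes of the coefficients is studied for waves in \cite{BDL}. The
superposition principle used below was applied to semiclassical measures in
\cite{AFFGP}.

{\em Proof.} By (\ref{L1b}), $u(s)=U(s)v$ is a shell sequence uniformly in $s$. We
may pass to subsequences freely, since the limit will be unique.

{\bf First step: commutators.} On $H^1_0$ the chain rule gives
\begin{equation}\label{comm}
p_jS_Z=S_Zp_j+\hbar\sum_lN_{jl}S_Zp_l+O(\hbar^2),\qquad
N_{jl}=\frac{\partial_j\Psi_l-\delta_{jl}}{\hbar}.
\end{equation}
Up to $O(\hbar)$, $N_{jl}$ is the average of $\partial_jZ_l$ over a flow line of
length $O(\hbar)$. So it is bounded. It tends uniformly to $\partial_jZ_l$
everywhere if $j=2$, and outside any neighborhood of $\Sigma$ if $j=1$. Let $N^-$ be
the same matrix for $S_Z^{-1}=S_{-Z}$.

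Both $\hat au$ and $\hat a^*u$ belong to $H^1_0$. We may therefore integrate by
parts, with no boundary terms, in
\[
\frac{d}{ds}\langle u,\hat au\rangle=\frac i\hbar
\big(\langle\tilde Ku,\hat au\rangle-\langle\hat a^*u,\tilde Ku\rangle\big).
\]
The coefficients of $\tilde K-\Ham$ are $O(\Vt)$ in $C^1$, so their commutators with
$\hat a$ are $O(\hbar\Vt)$. By (\ref{comm}), $\tilde K-\Ham$ then contributes only
$O(\Vt)$. This is why the ratio $\Vt/\hbar$ plays no role. What remains is
\begin{align}
\frac{d}{ds}\langle u,\hat au\rangle
={}&\frac i2\sum_j\Big\langle p_ju,\,-i(\partial_j\gamma)S_Zu
+\sum_lN_{jl}\,\hat a\,p_lu\Big\rangle\nonumber\\
&-\frac i2\sum_j\Big\langle-iS_Z^{-1}(\partial_j\bar\gamma)u
+\sum_lN^-_{jl}\,\hat a^*p_lu,\,p_ju\Big\rangle+O(\hbar+\Vt).\label{dds}
\end{align}
The right side is bounded. Apply the Arzel\`a--Ascoli theorem to a countable dense
set of test functions, and use Lemma~\ref{L3}. We obtain a weakly continuous family
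$\bar\mu_s$ on $M$ such that every measure of $u(s_\hbar)$ projects to $\bar\mu_s$
when $s_\hbar\to s$.

{\bf Second step: the limiting equation.} Let $m_\hbar(s)$ be the Husimi measure of
$u(s)$. Along a subsequence $m_\hbar(s)\,ds$ converges weakly to $\mu_s\,ds$, where
$\mu_s$ lives on the shell and projects to $\bar\mu_s$ for almost every $s$.

Split the terms of (\ref{dds}) that contain $N_{1l}$ or $N^-_{1l}$, using a
continuous cutoff $\zeta_\delta(q_1)$ to the $\delta$-neighborhood of $\Sigma$. The
parts near $\Sigma$ are bounded by $C_Z\sup|\gamma|\,\|\zeta_\delta p_1u\|$. All other
terms have continuous limiting coefficients. By Lemma~\ref{L3}, for each $s$, they
differ by $o(1)$ from the integrals of their symbols against $m_\hbar(s)$, the symbols
being cut off away from the shell. Without $\zeta_\delta$, these symbols add up to
$\xi\cdot\nabla_qa$. Integrate against $\Theta\in C_c^\infty(0,T)$, let $\hbar\to0$ by
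dominated convergence, and then let $\delta\to0$. The result is
\begin{equation}\label{weak}
\Big|\int ds\int(\dot\Theta a+\Theta\,\xi\cdot\nabla_qa)\,d\mu_s\Big|
\le C_{Z,\Theta}\sup|\gamma|\;\mathcal N^{1/2},\qquad
\mathcal N=\int ds\int_\Sigma\xi_1^2\,d\mu_s .
\end{equation}
On $\Sigma$ either one-sided value of $\partial_1Z$ may be used.

To see that $\mathcal N=0$, multiply $\gamma$ by $\delta\,\phi((q_1\mp\ell/2)/\delta)$,
where $\phi\in C_c^\infty$ and $\phi'(0)=1$. As $\delta\to0$, (\ref{weak}) gives
$\int ds\,\Theta\int_\Sigma\xi_1a\,d\mu_s=0$ for all test functions. The normal is
vertical where $\Sigma$ meets the wall, so $\xi_1$ is continuous on the part of $M$
above $\Sigma$. Approximating it by test functions gives $\mathcal N=0$. Hence the
left side of (\ref{weak}) vanishes.

{\bf Third step: superposition.} Embed $M$ in $\R^5$ by
\[
\iota(q,\xi)=(q,L,\rho\xi),\qquad L=r^\perp\cdot\xi .
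\]
Every plane wave on $\R^5$ pulls back to a test function. By Fourier superposition,
$\bar\mu_s$ solves a continuity equation in $\R^5$. Its velocity field is the
conditional mean, under $\mu_s$ and given $\iota$, of the bounded vector
\[
\xi\cdot\nabla_q\iota=\big(\xi,\ \xi\cdot\nabla_qL,\ -(r\cdot\xi)\xi\big).
\]
We use the superposition principle (Theorem~8.2.1 of \cite{AGS}). It states that a
weakly continuous nonnegative solution of a continuity equation, with finite mass and
bounded Borel velocity, is the family of time marginals of a measure on absolutely
continuous integral curves. Here the curves are Lipschitz and lie in $M$. It remains
to show that almost every one is an orbit of $\varphi_s$.

{\bf Fourth step: uniqueness.} In the interior $\iota$ is injective, and the equations
of motion reduce to $\dot q=\xi$, $\dot\xi=0$. On the set of times at which a curve
touches the wall, $\rho\xi$ vanishes. Its derivative therefore vanishes at almost every
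such time. The normal component of that derivative is $-(\nu\cdot\xi)^2=-(1-L^2)$. So
the contact times with $|L|<1$ form a null set.

Let $s_0$ be such a contact time. Nearby $|L|$ stays away from $1$, so the nearby
contact times form a closed null set. If there were another one close to $s_0$, the
curve would traverse a complete short chord between the two. That is impossible,
because a short chord has $|L|$ close to $1$. Thus the contact is isolated, and the
continuity of $L$ forces specular reflection.

Collisions do not accumulate. Hence a curve that is not gliding at some time follows
the billiard orbit, forward and backward, on all of $[0,T]$. Any other curve stays on
the wall with constant $L=\pm1$ and $\dot q=Lr^\perp$, and is a gliding orbit.
Therefore $\bar\mu_s=(\varphi_s)_*\bar\mu_0$.\hfill$\square$

\section{Observables in the Heisenberg picture}\label{a:heis}

We prove Lemma~\ref{L2}. Lemma~\ref{L3} gives $\psi\simeq1$. Lemma~\ref{L4} with
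$x\equiv0$ shows that the projection of $\mu$ is invariant. Thus $\mu(\Gamma)=0$, and
we need not distinguish between the shell and $M$.

(a) For a test function $a$ we have $\hat a\psi\simeq a$. For $\phi\in H^1_0$,
(\ref{comm}) gives
\[
\langle p\phi,p\hat a\psi\rangle
=\langle p\hat a^*\phi,p\psi\rangle+O(\hbar)\|\phi\|_{H^1_\hbar}
=\langle\phi,\hat a\psi\rangle+O(\hbar)\|\phi\|_{H^1_\hbar}.
\]
This means that $\|(\Ham+1)^{-1/2}(\Ham-\half)\hat a\psi\|=O(\hbar)$. Projecting
$\hat a\psi$ on the spectral window $|\Ham-\half|\le\hbar^{1/2}$ changes it by
$O(\hbar^{1/2})$ and produces a shell sequence. The span of the test functions is dense
in $L^2(\mu)$, so a diagonal argument gives every $b$.

(b) The measure of $v$ is $|b|^2\mu$. By Lemma~\ref{L4}, every measure of
$u=U(s_\hbar)v$ projects to $(\varphi_s)_*(|b|^2\mu)$. This does not charge $\Gamma$, so
it has only one lift to the shell. Lemma~\ref{L3}, with $u$ as the reference sequence,
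gives
\[
\|Bu\|^2\to\int|B_\cl\circ\varphi_s|^2|b|^2d\mu,\qquad
\langle u,Bu\rangle\to\int(B_\cl\circ\varphi_s)|b|^2d\mu .
\]
Polarize the second limit. For any shell sequence $v'\simeq b'$ we get
\begin{equation}\label{pol}
\langle U(s_\hbar)v',BU(s_\hbar)v\rangle\to\int\bar b'\,(B_\cl\circ\varphi_s)\,b\,d\mu .
\end{equation}
By (a), each $\Op(a)\psi$ differs by $o(1)$ from such a $v'$. Both conditions in
(\ref{simeq}) follow.

(c) The derivation of (\ref{pol}) applies equally to $B=\Op(a)^*$. Take $x\equiv0$ and
$v'=\psi$, which is stationary. Then
\[
\langle\Op(a)\psi,e^{-is(\Ham-1/2)/\hbar}v\rangle\to
\int(\bar a\circ\varphi_s)\,b\,d\mu=\int\bar a\,(b\circ\varphi_{-s})\,d\mu .
\]
The norms converge by unitarity and the invariance of $\mu$.\hfill$\square$

\section{The collision process}\label{a:reg}

Throughout this Appendix $\mu$ is the Liouville measure.

{\em Proof of Theorem~\ref{T3}(a).} The collisions form a stationary process of rate
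$1/\bar\tau$, with marks distributed according to $\langle\cdot\rangle_c$. For
$\tau=Tu$, only the collisions in an interval of length $T'=(1+|u|)T$ enter
(\ref{chi2}). Let $N$ be their number. If $N\ge2$, each of them has a neighbor within
time $T'$. So the mean of $N\mathbf 1_{N\ge2}$ is at most $2T'/\bar\tau$ times the
probability that a free path is shorter than $T'$, which is $o(T)$. Therefore
\[
\chi(Tu)-1=\frac{T}{\bar\tau}\int ds\,
\big\langle e^{i\alpha\kappa[f_1(s)-f_1(s-u)]}-1\big\rangle_c+o(T).
\]
The expression being averaged is
$g_\kappa(s)+\bar g_\kappa(s-u)+g_\kappa(s)\bar g_\kappa(s-u)$. Since
$2\,\mathrm{Re}\,g_\kappa=-|g_\kappa|^2$, Parseval's identity gives
(\ref{short}).\hfill$\square$

{\em Proof of Theorem~\ref{T3}(b).} We use the following known result. Take a H\"older
observable of the stadium collision map with mean zero. Suppose that its average $I_0$
over perpendicular collisions with the straight edges is not zero. B\'alint and
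Gou\"ezel (Theorem~1.1 of \cite{BG}) proved that its Birkhoff sums, divided by
$\sqrt{c\,n\log n}$, are asymptotically standard normal, with
\[
c=\frac{4+3\log3}{4-3\log3}\;\frac{\ell^2I_0^2}{4(\pi+\ell)} .
\]
Lima, Matheus and Melbourne \cite{LMM} proved the corresponding convergence to Brownian
motion. It holds also in continuous time, with $c/\bar\tau$ in place of $c$.

The observable $\kappa$ is Lipschitz, has mean zero because $\oint D=0$, and has
$I_0=-2\bar D$. This gives $c/\bar\tau=\sigma^2$. By stationarity, the process
$\mathcal B_T(s)=I(Ts)/(\sigma\sqrt{T\log T})$ converges in distribution to standard
Brownian motion $\mathcal B$, in the uniform topology on any bounded interval.

At $\tau=Tu$ the phase in (\ref{chi2}) is
\[
-\sqrt{\lambda_T}\int\mathcal B_T(s)\,[\dot f_1(s)-\dot f_1(s-u)]\,ds .
\]
The integral is a continuous functional of $\mathcal B_T$. If $\lambda_T\to\lambda$, the
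phase tends to a centered Gaussian with variance
\[
\lambda\int|f_1(s)-f_1(s-u)|^2ds
=2\lambda\int\frac{d\omega}{2\pi}|\tilde f_1(\omega)|^2(1-\cos\omega u).
\]
This proves (\ref{long}). If $\lambda_T\to\infty$, replace $u$ by $u/\sqrt{\lambda_T}$.
The phase becomes $-u\int\mathcal B_T^{\rm av}\,d\dot f_1$, where
$\mathcal B_T^{\rm av}(s)$ is the average of $\mathcal B_T$ between $s$ and
$s+u/\sqrt{\lambda_T}$. Brownian paths are continuous, so this tends in distribution to
$u\int\dot f_1\,d\mathcal B$, whose variance is $u^2\int\dot f_1^2$.\hfill$\square$

{\em Positivity of the variance.} Let $f\not\equiv0$, and put
$R(\omega)=\int\dot fe^{i\omega s}ds$. This is an entire function with isolated zeros.
Eq.~(\ref{Gbulk}) says that $G=R(\Liou)K'_\cl+i\Liou R(\Liou)W_\cl$. The stadium flow is
mixing \cite{Bu}, so $\Liou$ has continuous spectrum on the complement of the constants.
If $G$ is constant, the spectral theorem shows that $W_\cl$ is in the domain of $\Liou$
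and that $K'_\cl+i\Liou W_\cl$ is constant. Then
\[
I(s)=\int_0^sK'_\cl\circ\varphi_{s'}\,ds'+W_\cl\circ\varphi_s-W_\cl
\]
is linear in $s$ for almost every orbit. It is also a step function, so its jumps
vanish, and $D\equiv0$.

\end{document}
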